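\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pf}{\noindent{\it Proof. --- }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1. --- }}

\begin{document}
\title{The fundamental group of a family of hypersurfaces containing a subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
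\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $Y$ be a smooth connected complex projective variety of dimension $N+1\geq2$, let $\cO(1)$ be very ample on $Y$, and let $d\geq 2$. We write $X_F$ for the zero scheme of a section $F$, and $\cV^d\subset\HH^0(Y,\cO(d))$ for the set of equations of smooth hypersurfaces. Fix a closed subscheme $W\subset Y$ of dimension $n$, and put $I^d_W=\HH^0(Y,\cI_W(d))$ and $\cV^d(W)=\cV^d\cap I^d_W$. Our standing hypothesis is
\begin{equation}\label{hyp}
\cI_W(d-1)\text{ is generated by its global sections, and }\cV^d(W)\neq\emptyset .
\end{equation}
The first condition holds if the homogeneous ideal of $W$ is generated in degrees $<e$ and $d\geq e$. Under (\ref{hyp}) one has $N\geq 2n$. Let $W_1,\dots,W_s$ be the irreducible components of $W$ of dimension $N/2$, so that $s=0$ unless $N=2n$.

For $F\in\cV^d(W)$, let $H(W)\subset\HH^N(X_F,\C)$ be spanned by the cohomology of $Y$ and the classes $[W_j]$. Otwinowska \cite{O} proved that $\pi_1(\cV^d(W),F)$ acts irreducibly on $H(W)^\perp$ for $d\geq Ce$, where $C$ depends on $Y$. Otwinowska and Saito \cite{OS} lowered the bound to $d\geq e+1$. Di Gennaro and Franco \cite{DF} then proved irreducibility under (\ref{hyp}) alone.

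These results describe the restriction to $\cV^d(W)$ of one representation of $\pi_1(\cV^d)$. Our purpose is to compare the fundamental groups themselves, in the whole range (\ref{hyp}).

\begin{theorem}\label{th1}
The morphism $\pi_1(\cV^d(W))\to\pi_1(\cV^d)$ is surjective if and only if $N>2n$. More generally, let $E$ be a vector space with $I^d_W\subset E\subset\HH^0(Y,\cO(d))$. Then
$$\pi_1(\cV^d(W))\to\pi_1(\cV^d\cap E)$$
is surjective if and only if $W_1,\dots,W_s$ lie in the base locus of $E$.
\end{theorem}

Thus, for $N>2n$, imposing $W$ changes no monodromy group, whether on integral cohomology, on cohomology with local coefficients, or in the smooth or symplectic mapping class group of $X_F$. For instance, the determination of the topological monodromy of curves on a surface in \cite{BS} remains valid for the curves containing $W$. For $N=2n$, Theorem~\ref{th1} shows that the image in $\pi_1(\cV^d)$ is the same for $W$ as for the reduced variety $W_1\cup\dots\cup W_s$.

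The main theorem says what must be added to this image. A {\em Lefschetz loop} goes from the base point towards a hypersurface with a single node, turns once around the discriminant and returns. We call it a Lefschetz loop {\em of $\cV^d(W)$} if the whole construction takes place in $I^d_W$ and the node is not on $W$.

\begin{theorem}\label{th2}
There are Lefschetz loops $\sigma_1,\dots,\sigma_s\in\pi_1(\cV^d,F)$, with vanishing cycles $\delta_1,\dots,\delta_s$, such that:
\begin{enumerate}
\item $\pi_1(\cV^d,F)$ is generated by the Lefschetz loops of $\cV^d(W)$ and by $\sigma_1,\dots,\sigma_s$;
\item each $\sigma_j^2$ lies in the image of $\pi_1(\cV^d(W),F)$;
\item $\langle\delta_j,[W_j]\rangle=1$, and $\langle\delta_i,[W_j]\rangle=0$ for $i\neq j$.
\end{enumerate}
Assertion 1 cannot hold with fewer than $s$ additional Lefschetz loops.
\end{theorem}

\begin{cor}\label{cor1}
Let $T\subset\HH_N(X_F,\ZZ)$ be the group of classes which vanish in $Y$ and are orthogonal to the $[W_j]$. Then $T$ is generated by the $\pi_1(\cV^d(W),F)$-orbit of one vanishing cycle, or is zero. For every field $k$, the quotient of $T\otimes k$ by the radical of the intersection form is absolutely irreducible or zero.
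\end{cor}

The case $k=\C$ is the irreducibility theorem of \cite{O,OS,DF}. Indeed $T\otimes\C=H(W)^\perp$, on which the form is nondegenerate by the Hodge index theorem. Theorem~\ref{th2} also applies to other representations when $N=2n$.

\begin{cor}\label{cor2}
Let $\rho$ be a homomorphism from $\pi_1(\cV^d)$ to a group, let $\rho_W$ be its pull-back to $\pi_1(\cV^d(W))$, and let $\sigma$ be a Lefschetz loop.
\begin{enumerate}
\item If $\rho(\sigma)$ has odd order, then $\rho$ and $\rho_W$ have the same image.
\item If $\rho$ is a finite-dimensional complex representation and no two eigenvalues of $\rho(\sigma)$ are opposite, then $\rho$ and $\rho_W$ have the same invariant subspaces.
\end{enumerate}
\end{cor}

The degree bound is optimal: for every $N$, Theorem~\ref{th1} fails with $d=e-1$, even for $W$ finite and reduced. For $N=2n$ one might expect the image of $\pi_1(\cV^d(W))$ to be the stabilizer of the classes $[W_j]$ in $\pi_1(\cV^d)$. This is false, and the index can be infinite. Both examples are in Section~\ref{examples}. We do not determine the kernel of the morphism.

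\medskip

If $W$ is smooth and $N>2n$, a general pencil in $I^d_W$ is transverse to the discriminant, and surjectivity follows from Zariski's theorem. If $W$ is singular, every pencil in $I^d_W$ may contain members with complicated singularities on $W$. The pencil provides just one loop around such a member, whereas one needs the whole local fundamental group of $\cV^d$ there.

To find the missing loops we work near a reducible hypersurface $X_A\cup X_K$, with $A\in I^{d-1}_W$ and $K$ linear. For small $\varepsilon$, the map $Q\mapsto AK+\varepsilon Q$ turns loops of smooth hypersurfaces of $X_A\cap X_K$ into loops of smooth hypersurfaces of $Y$. We show that these loops and the Lefschetz loops of $\cV^d(W)$ generate $\pi_1(\cV^d)$ (Proposition~\ref{key}). This replaces $(N,n)$ by $(N-2,n-1)$ and requires no description of the singularities of $W$. When $N=2n$, the induction ends on a curve and gives $\deg W_j$ loops for each $W_j$. A further argument reduces them to one.

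The degeneration and the passage to $X_A\cap X_K$ come from \cite{O}, where they are applied to homology. The idea of studying a neighbourhood of a line contained in the discriminant, used in Proposition~\ref{conj}, comes from \cite[\S3]{DF}.

\section{Linear systems with a base scheme}

\subsection{Definition and properties}

A {\em singular point} of a section is a zero at which its differential vanishes. The section is {\em smooth} if it has no singular point. It is {\em nodal} if it has exactly one, with nondegenerate Hessian. On a finite set, a nodal section is one with exactly one zero.

The induction produces incomplete linear systems, so we enlarge the setting. A {\em configuration} of dimension $N\geq-1$ consists of:
\begin{itemize}
\item a smooth projective variety $Y\subset\PP^r$ of pure dimension $N+1$, connected if $N\geq0$, and an integer $d\geq2$; we put $\cK=\HH^0(\PP^r,\cO(1))$;
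\item a closed subscheme $W\subset Y$ such that, with the convention $\dim\emptyset=-1$,
\begin{equation}\label{strata}
\dim S_c<c\ \text{ for all }c\geq 0,\quad\text{where } S_c=\{x\in W\mid {\rm codim}(T_xW,T_xY)=c\};
\end{equation}
\item a vector space $\cA\subset I^{d-1}_W$ generating $\cI_W(d-1)$;
\item vector spaces $\Lambda\subset E\subset\HH^0(Y,\cO(d))$ with $\cA\cK\subset\Lambda\subset I^d_W$, where $\cA\cK$ is the span of the products.
\end{itemize}
The configuration is {\em full} if $E$ contains the restrictions of all forms of degree $d$.

Hypothesis (\ref{hyp}) implies (\ref{strata}), by \cite[Proposition 1]{O} in the form given in \cite[Theorem 1.4]{OS}. The data of Theorem~\ref{th1} therefore form a configuration, with $\cA=I^{d-1}_W$ and $\Lambda=I^d_W$.

By (\ref{strata}), $\dim W\leq N/2$, and the scheme $W$ is smooth at the general point of each component $W_j$ of dimension $N/2$. Let $W_j^\circ$ be the set of points of $W_j$ at which $W$ is smooth. We also put $W^\circ_0=Y\setminus W$.

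\begin{prop}\label{bertini}
\begin{enumerate}
\item Every coset of $\cA\cK$ in $E$ contains a smooth section. A general $A\in\cA$ is smooth.
\item If $A\in\cA$ and $Q\in E$ are smooth, then $dA\wedge dQ$ has finitely many zeros on $X_A\cap X_Q$.
\item Let $N\geq1$, let $A\in\cA$ be smooth and let $K\in\cK$ be general. Restriction to $Y'=X_A\cap X_K$ gives a configuration $(Y',W',\cA',\Lambda',E')$ of dimension $N-2$, which is full if the original one is. The components of $W'$ of dimension $N/2-1$ are those of the $W_j\cap X_K$. A point of $W_j\cap X_K$ is smooth on $W'$ if and only if it is smooth on $W$.
\item Let $N\geq0$, and let $D\subset\Lambda$ be the closure of the set of sections having a singular point outside $W$. Then $D$ is irreducible. If it is a hypersurface, a general $F\in D$ has exactly one singular point $x$ outside $W$, this point is nondegenerate, and $T_FD=\{P\in\Lambda\mid P(x)=0\}$.
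\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{bertini}}

1. The space $\cA\cK$ separates points and generates $1$-jets on $Y\setminus W$. It also generates $\cI_W(d)$. Hence, in a given coset, the sections singular at $x$ have codimension $N+2$ if $x\notin W$, and at least $c$ if $x\in S_c$. We conclude by (\ref{strata}). For $\cA$, use Bertini's theorem outside $W$ and the same count on $W$.

2. This is well known. On the reduced zero locus we have $dQ=\lambda\,dA$, where $\lambda$ is a nowhere vanishing section of $\cO(1)$. A projective variety carrying such a section is finite.

3. Partition the $S_c$ into smooth locally closed subvarieties, and take $X_K$ transverse to them, to $Y$ and to $X_A$. At $x\in S_c\cap X_K$ the form $dK$ is nonzero on $T_xW$. So $\dim T_xW'=\dim T_xW-1$, and $T_xW'$ has codimension $c-1$ in $T_xY'$. This gives (\ref{strata}) for $W'$ and the assertions on the $W_j$. For $N\geq2$, the variety $Y'$ is connected by the Lefschetz hyperplane theorem. The other conditions are preserved by restriction.

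4. The pairs $(x,F)$ with $F\in\Lambda$ singular at $x\notin W$ form a vector bundle over $Y\setminus W$, whose total space has dimension $\dim\Lambda-1$. Its tangent space at $(x,F)$ is
$$\{(\xi,P)\mid P(x)=0,\ dP(x)+{\rm Hess}_xF(\xi)=0\}.$$
If $D$ is a hypersurface, the projection to $D$ is \'etale over a general $F$. The Hessian is then nondegenerate and $T_FD=\{P(x)=0\}$. This hyperplane determines $x$.
\eop

\section{The results on fundamental groups}

\subsection{Notation and preliminaries}

Fix a configuration. Let $\Delta\subset E$ be the set of singular sections. It is a hypersurface, because the discriminant of $\HH^0(Y,\cO(d))$ is one for $d\geq2$. Let $\Theta$ be a reduced homogeneous equation of $\Delta$. We put
$$E^\circ=E\setminus\Delta,\qquad\Lambda^\circ=\Lambda\setminus\Delta,\qquad \Pi=\pi_1(E^\circ),\qquad\Gamma={\rm Im}\,(\pi_1(\Lambda^\circ)\to\Pi).$$
The base point lies in $\Lambda^\circ$. All our statements are invariant under moving it along a path in $\Lambda^\circ$.

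\subsubsection{Fibrations}

Removing a proper closed analytic subset from a connected complex manifold leaves it connected. The inclusion is surjective on $\pi_1$, with kernel generated by the meridians of the components of codimension one. We also use that a dominant morphism of complex varieties is a locally trivial topological fibration over a dense Zariski open set \cite[Corollaire 5.1]{V}. The next lemma is a form of \cite[Lemma 1.5]{N}.

\begin{lemma}\label{nori}
Let $\Omega\subset\C^m$ be a connected open set, and let $M$ be the intersection of $\Omega\times\C^l$ with a Zariski open subset of $\C^{m+l}$. Suppose that the fibres $M_b$ are nonempty for $b\in\Omega$ outside a subset of codimension $\geq 2$. Then, for $b\in\Omega$ outside a proper algebraic subset of $\C^m$, the sequence
$$\pi_1(M_b)\to\pi_1(M)\to\pi_1(\Omega)\to1$$
is exact.
\end{lemma}

\pf Outside a hypersurface $\Sigma$, the projection is a fibration with connected fibres. This gives surjectivity. Represent an element of the kernel by a loop over $\Omega\setminus\Sigma$. Its projection is a product of meridians of $\Sigma\cap\Omega$ and of their inverses. Each meridian can be taken at a point with nonempty fibre. A local section then lifts it to a loop which is contractible in $M$. Dividing by these lifts, we obtain a loop which comes from the fibre.
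\eop

We say that an affine line $\ell\subset E$ {\em carries} $\Pi$ if $\pi_1(\ell\setminus\Delta)\to\Pi$ is surjective. Lemma~\ref{nori}, applied to $E\to E/\C v$, gives:
\begin{quote}
$(*)$ If no component of $\Delta$ is invariant under translation by $\C v$, then a general line parallel to $v$ carries $\Pi$.
\end{quote}
By generic smoothness, $\Theta$ has only simple zeros on such a line.

\subsubsection{Lefschetz loops and their types}

Let $F\in E$ be nodal, with node $x$ outside the base locus of $E$. Trivialize $\cO(d)$ near $x$. A section $Q$ near $F$ has a unique critical point near $x$; let $c(Q)$ be its critical value. Near $F$ the hypersurface $\Delta$ has equation $c=0$, and $dc_F$ is evaluation at $x$.

We call a convex open neighbourhood $B$ of $F$ in $E$ {\em standard} if $\Delta\cap B$ has a reduced equation whose winding number induces an isomorphism $\pi_1(B\setminus\Delta)\simeq\ZZ$. An example is the product of a small disc in a direction $P$, with $P(x)\neq0$, by a much smaller ball.

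Suppose moreover that $F\in\Lambda$ and $x\in W_j^\circ$, with $0\leq j\leq s$. A {\em loop of type $j$} is an element of $\Pi$ obtained by following a path {\em in $\Lambda^\circ$} to a point of $B$, then the positive generator of $\pi_1(B\setminus\Delta)$, then the reverse path. Since $\Lambda^\circ\cap B$ is connected, the choice of $B$ does not matter.

For $j=0$ we can take $P\in\Lambda$. So the loops of type $0$ generate a normal subgroup
$$\Gamma_0\subset\Gamma .$$
In the situation of Theorem~\ref{th2}, they are the Lefschetz loops of $\cV^d(W)$.

\begin{lemma}\label{types}
Let $N\geq0$.
\begin{enumerate}
\item Two loops of the same type are conjugate under $\Gamma$.
\item Let $\sigma$ be of type $j$, with vanishing cycle $\delta$. Then $\langle\delta,[W_i]\rangle=0$ for $1\leq i\leq s$, $i\neq j$. If $j\geq1$, then $\langle\delta,[W_j]\rangle=\pm1$ and $\sigma^2\in\Gamma$.
\end{enumerate}
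\end{lemma}

\pf 1. Consider the pairs $(x,F)$, where $x\in W_j^\circ$ is not a base point of $E$ and $F\in\Lambda$ is singular at $x$. They form a vector bundle over an irreducible variety. Those with $F$ nodal form a Zariski open subset, which is therefore connected. Now cover a path in this subset by standard neighbourhoods.

2. The classes $[W_i]$ are flat over $\Lambda^\circ$, so we may work near the nodal section $F$. The vanishing sphere lies in a small ball around $x$, which misses $W_i$ for $i\neq j$.

Let $j\geq1$, so that $N=2n$. The quadratic part $q$ of $F$ vanishes on $T_xW$. We can thus choose local coordinates $u=(x_0,\dots,x_n,y_1,\dots,y_n)$ in which
$$W=\{x_0=\dots=x_n=0\},\qquad q=x_0^2+\sum_{i=1}^n x_iy_i .$$
Choose $P\in\Lambda$ with $dP(x)=-dx_0$. As $\tau\to0$, the function $\tau^{-2}(F+\tau P)(\tau u)$ tends to $q-x_0$, uniformly on compact sets. Hence $c(F+\tau P)=-\tau^2/4+O(\tau^3)$. A small circle in $\tau$ lies in $\Lambda^\circ$ and represents $\sigma^2$.

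The smooth affine quadric $q=x_0$ contains the sphere defined in it by $x_0\in\RR$ and $y_i=\bar x_i$. This sphere meets $W$ only at the origin, and transversally. It deforms to a cycle in the Milnor fibre of $F+\tau P$ whose intersection number with $W_j$ is $\pm1$. That cycle is an integral multiple of $\delta$, so $\langle\delta,[W_j]\rangle=\pm1$.
\eop

\subsection{The case of curves}

If $N=0$, then $W$ is a finite reduced set, and we speak of loops of type $w$ for $w\in W$. If $N=-1$, then $W$ is empty.

\subsubsection{Generators}

\begin{prop}\label{base}
Let $N\leq0$. One can choose a loop $\sigma_w$ of type $w$, for each $w\in W$ outside the base locus of $E$, so that $\Pi$ is generated by $\Gamma$ and the $\sigma_w$. If the configuration is full, $\Gamma$ may be replaced by $\Gamma_0$.
\end{prop}

\pf After removal of the fixed divisor $W$, the system $\cA$ has no base point. Hence $\Lambda\supset\cA\cK$ becomes very ample. A general affine line $\ell\subset\Lambda$ therefore meets $\Delta$ only at nodal sections. For each $w\in W$, exactly one of them has its node at $w$.

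The direction $v$ of $\ell$ satisfies $\Theta(v)\neq0$. By $(*)$ there are parallel lines in $E$, arbitrarily close to $\ell$, which carry $\Pi$. All their intersections with $\Delta$ are close to those of $\ell$. So $\Pi$ is generated by the local fundamental groups of $E^\circ$ at the points of $\ell\cap\Delta$, each joined to the base point by one path in $\ell\setminus\Delta$.

If the node is not a base point of $E$, the local group is generated by a loop of the corresponding type. If the node is a base point $w$ of $E$, then $\Delta$ is locally the hyperplane $\{Q\mid dQ(w)=0\}$. This hyperplane does not contain $\Lambda$, so the local group maps into $\Gamma$. The second case does not occur in a full configuration.
\eop

\subsubsection{Conjugacy}

\begin{prop}\label{conj}
Consider a full configuration with $N=0$, in which $W$ has at least two points. Let $w\in W$, and suppose that the tangent line to $Y\subset\PP^r$ at $w$ contains no other point of $W$. Then all loops of type $w$ are conjugate under $\Gamma_0$.
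\end{prop}

\pf For $w'\in W$, let $\Lambda_{w'}\subset\Lambda$ be the hyperplane of sections singular at $w'$. Put $U=\Lambda\setminus\bigcup_{w'}\Lambda_{w'}$. The kernel of $\pi_1(\Lambda^\circ)\to\pi_1(U)$ maps into $\Gamma_0$. By Lemma~\ref{types}, it suffices to find a subgroup of $\pi_1(\Lambda^\circ)$ which maps onto $\pi_1(U)$ and whose image in $\Pi$ centralizes a loop of type $w$.

Choose $A\in\cA$ with simple zeros at all points of $W$. Choose $K\in\cK$ vanishing on the tangent line at $w$ and at no other point of $W$. Then $v=AK$ vanishes to order at least $3$ at $w$, and $v\notin\Lambda_{w'}$ for $w'\neq w$. Let $F_0\in\Lambda_w$ be nodal. Every section $F_0+tv$ has a zero of order exactly $2$ at $w$, and all but finitely many are nodal. Choose $\rho>1$ such that they are nodal for $|t|\geq\rho-1$.

\step{A central loop}
The critical value $c$ near $w$ is holomorphic on a neighbourhood in $E$ of the disc $\{F_0+tv\mid |t|\leq\rho\}$. Along this disc $c=0$, and $dc$ is evaluation at $w$. We thus have coordinates $(t,b,c)$ near the disc, in which it is given by $b=c=0$. Let
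$$\cN=\{|t|\leq\rho,\ \|b\|<\eta,\ |c|<\eta\}.$$
Write $\Delta\cap\cN=\{c=0\}\cup\Delta_1$, where $\Delta_1$ is the union of the other components. For small $\eta$, the set $\Delta_1$ misses $\{|t|=\rho\}$. It is then defined by a reduced polynomial $\Phi(t,b,c)$, monic in $t$, with holomorphic coefficients.

We claim that $\Phi(t,b,0)$ is reduced. Let $S$ be a component of $\Delta_1\cap\{c=0\}$; it has codimension $2$ in $E$. Near a general point of $S$, the multiple zeros $x_i$ of the sections in $S$ vary holomorphically and have constant multiplicities $m_i$. By differentiation, every tangent vector to $S$ vanishes on the divisor $\sum(m_i-1)x_i$. A subscheme of length $3$ imposes independent conditions on forms of degree $d\geq2$, so $\sum(m_i-1)\leq2$. There is a double zero near $w$. There is another multiple zero, since $\Delta$ is singular along $S$. Hence there are exactly two multiple zeros, both double, and $\Delta$ consists locally of two smooth transverse branches. This proves the claim.

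Fix $b_0$ such that $\Phi(t,b_0,0)$ has simple roots, and a very small $c_0\neq0$. Over the complement of a hypersurface, the projection of $\cN\setminus\Delta$ to the $(b,c)$-space is a fibration in punctured discs. It has the section $t=\rho$, defined wherever $c\neq 0$. So $\pi_1(\cN\setminus\Delta)$ is generated by the fibre over $(b_0,c_0)$ and by the circle
$$\sigma=\{t=\rho,\ b=b_0,\ |c|=|c_0|\}.$$
The family of punctured discs $\cN\setminus\Delta_1$ is trivial over $\{b_0\}\times\{|c|\leq|c_0|\}$. Therefore $\sigma$ commutes with the fibre group, and is central. It follows that all meridians of $\{c=0\}$ in $\cN\setminus\Delta$ equal $\sigma$. With a base point in $\Lambda^\circ$ near $F_0$, this is a loop of type $w$.

\step{End of the proof}
Let $\cN_\Lambda\subset\cN$ be a convex open neighbourhood in $\Lambda$ of the disc $\{F_0+tv\mid|t|\leq\rho-1\}$. Apply Lemma~\ref{nori} to $U\to(\Lambda\setminus\Lambda_w)/\C v$. It shows that $\pi_1(U)$ is generated by a general line parallel to $v$ and any meridian of $\Lambda_w$. Take the line close to $F_0+\C v$. Its intersection with $\cN_\Lambda$ is convex and contains all its points on the $\Lambda_{w'}$. Hence $\pi_1(\cN_\Lambda\cap U)$ maps onto $\pi_1(U)$, and so does $\pi_1(\cN_\Lambda\setminus\Delta)$. The latter group centralizes $\sigma$.
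\eop

\subsection{The fundamental group near a reducible hypersurface}\label{susp}

In this section $N\geq1$, the section $A\in\cA$ is general, and $G=X_A$. For $Q\in E^\circ$ we put $Z_Q=G\cap X_Q$. It has finitely many singular points, by Proposition~\ref{bertini}.

We call $K\in\cK$ {\em good} if its restrictions to $Y$ and to $G$ are smooth sections. We then put $Y_K=G\cap X_K$. Consider the Zariski open set
$$\cT=\{(K,Q)\in\cK\times E\mid K\text{ is good and }Q|_{Y_K}\text{ is smooth}\}.$$

\subsubsection{The suspension morphism}\label{normal}

Let $K$ be good. The singular locus of $AK$ is $Y_K$. For small $\varepsilon$, the singular points of $AK+\varepsilon Q$ are therefore close to $Y_K$.

Near a point of $Y_K$, take coordinates $(a,k,z)$, where $a$ and $k$ are local expressions of $A$ and $K$. Put $f=ak+\varepsilon Q$. By the implicit function theorem, the equations $f_a=f_k=0$ determine $a$ and $k$ as holomorphic functions of $(z,\varepsilon)$, divisible by $\varepsilon$. Substituting them in $f$ gives a function
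\begin{equation}\label{phi}
\varepsilon\,\varphi(z,\varepsilon),\qquad\text{with}\quad\varphi(z,0)=Q(0,0,z).
\end{equation}
The Hessian of $f$ in $(a,k)$ is invertible. So for $\varepsilon\neq0$ the singular points of $f=0$ correspond bijectively to those of $\varphi(\cdot,\varepsilon)=0$, and nondegeneracy is preserved. The construction depends holomorphically on $(K,Q)$.

In particular, if $(K,Q)$ ranges over a compact subset of $\cT$, there is $\varepsilon_0>0$ such that $AK+\varepsilon Q$ is smooth for $0<|\varepsilon|\leq\varepsilon_0$. Apply this to loops and homotopies. For $(K,R)\in\cT$ with $R\in\Lambda$, we obtain the {\em suspension morphism}
$$\iota:\pi_1(\cT,(K,R))\to\Pi ,$$
where $\Pi$ is based at $AK+\varepsilon R$, $0<\varepsilon\ll1$. It sends loops in $\cT\cap(\cK\times\Lambda)$ into $\Gamma$.

The fibre $\cT_K$ is the inverse image of $E'^\circ$ under the linear surjection $E\to E'=E|_{Y_K}$. Hence $\pi_1(\cT_K)=\Pi':=\pi_1(E'^\circ)$, and $\iota$ induces a morphism
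$$\iota_K:\Pi'\to\Pi .$$

\begin{lemma}\label{preserve}
Let $K$ be as in assertion 3 of Proposition~\ref{bertini}. Then $\iota_K$ sends loops of type $0$ to loops of type $0$. It sends loops whose type is a component of $W_j\cap X_K$ to loops of type $j$.
\end{lemma}

\pf Let $R_0\in\Lambda$ lift the nodal section defining the loop, and let $y\in Y_K$ be the node. Suppose first that $y\in W$. The form $dR_0(y)$ is a combination of $da$ and $dk$. It vanishes on $T_yW$, as does $da$, while $dk$ does not. So it is a multiple of $da$. After adding to $R_0$ an element of $A\cK$, we may assume $dR_0(y)=0$.

In all cases choose $P\in E$ with $P(y)\neq0$, taking $P\in\Lambda$ if $y\notin W$. Let $B\subset E$ be the product of a small disc in the direction $P$ by a much smaller ball, centred at $R_0$. For $Q\in B$ and $\varepsilon$ small, let $c(Q,\varepsilon)$ be the critical value near $y$ of the function $\varphi$ in (\ref{phi}). For $\varepsilon\neq0$, the section $AK+\varepsilon Q$ is singular exactly when $c(Q,\varepsilon)=0$. It is then nodal, with node near $y$. The zero set of $c(\cdot,\varepsilon)$ is a graph over the ball. Thus $AK+\varepsilon B$ is a standard neighbourhood of each of its singular members.

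The given loop lifts to a path in $\Lambda\cap\cT_K$ ending in $B$, followed by a loop in $B$ on which $c(\cdot,0)$ has winding number one, and by the reverse path. For small $\varepsilon$ the winding number of $c(\cdot,\varepsilon)$ is also one. It remains to find a singular member of $AK+\varepsilon(B\cap\Lambda)$ of the required type. If $y\notin W$, there is one on the disc in the direction $P$, and its node is outside $W$. If $y\in W_j^\circ$, then $AK+\varepsilon R_0$ is singular at $y$.
\eop

\begin{prop}\label{key}
Every nonempty Zariski open subset of $\cK$ contains a good $K$ such that $\Pi$ is generated by $\Gamma$ and $\iota_K(\Pi')$. If the configuration is full, $\Gamma$ may be replaced by $\Gamma_0$.
\end{prop}

\subsubsection{The pencils $AK_t+\varepsilon Q$}

Let $K_t=K_0+tK_1$ be a pencil in $\cK$, and let $Q\in E^\circ$. Let $\cB$ be the set of $t\in\C$ for which $K_t$ is not good. Let $\cC_Q$ be the set of $t\in\C$ for which the hyperplane $K_t=0$ contains a singular point of $Z_Q$ or is tangent to $Z_Q$ at a smooth point. We say that the pencil is {\em adapted} to $Q$ if:
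\begin{itemize}
\item $(K_1,Q)\in\cT$, and the sets $\cB$ and $\cC_Q$ are finite and disjoint;
\item for each $t\in\cC_Q$, transversality fails at a single point $p\in Z_Q$, and $K_1(p)\neq0$;
\item if this point $p$ is smooth on $Z_Q$, it is a nondegenerate critical point of $K_t|_{Z_Q}$;
\item if $p$ is singular on $Z_Q$, then $T_pY_{K_t}$ is not a limit of tangent spaces to $Z_Q$ at smooth points.
\end{itemize}

For fixed $Q$, a general pencil is adapted. Indeed, by biduality, distinct irreducible varieties have distinct duals. We apply this to $Y$, to $G$, and to the components and singular points of $Z_Q$. The first three conditions are then the usual properties of a line in general position with respect to these duals. For the last one, the conormal variety of $Z_Q\subset G$ is the closure of its part over the smooth locus, which has dimension $N-1$. Its fibre over a singular point $p$ is therefore a proper subset of $\PP(T^*_pG)$.

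\begin{lemma}\label{one}
Suppose that the pencil is adapted to $Q$, and fix a small closed disc around $t_0\in\cC_Q$. For small $\varepsilon\neq0$, the section $AK_t+\varepsilon Q$ is singular for at most one $t$ in the disc. If the corresponding point $p$ is smooth on $Z_Q$, there is exactly one such $t$. The section is then nodal, and $AK_1$ does not vanish at its node.
\end{lemma}

\pf We may assume $t_0=0$. By Section~\ref{normal}, the pairs $(t,x)$ with $t$ in the disc and $x$ a singular point of $AK_t+\varepsilon Q$ tend to $(0,p)$ as $\varepsilon\to0$. Note also that
\begin{equation}\label{onG}
\text{a singular point }x\in G\text{ satisfies }\ Q(x)=0,\quad K_t(x)\,dA(x)+\varepsilon\,dQ(x)=0 .
\end{equation}
Such an $x$ is a singular point of $Z_Q$, and it determines $t$.

Trivialize $\cO(1)$ near $p$ by $K_1$. In coordinates $(a,k,z)$ centred at $p$, our section is
$$f=a(k+t)+\varepsilon Q,\qquad Q=g(k,z)+a\,h(a,k,z).$$

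Suppose that $p$ is smooth on $Z_Q$. Then $g_k(0)\neq0$, and $g(0,z)$ has a nondegenerate critical point at $0$. For $\varepsilon=0$, the function $\varphi$ of (\ref{phi}) is $g(-t,z)$. Its critical value $c(t,\varepsilon)$ thus satisfies $\partial_tc(0,0)=-g_k(0)\neq0$. So there is exactly one singular member, and it is nodal. By (\ref{onG}) its node is not on $G$.

Suppose now that $p$ is singular on $Z_Q$. By (\ref{onG}), it suffices to exclude a sequence of singular points with $a\neq0$ and $(\varepsilon,t,a,k,z)\to0$. Along such a sequence, the equations $f-af_a=0$, $f_k=0$ and $f_z=0$ read
$$g=a^2h_a,\qquad a(1+\varepsilon h_k)=-\varepsilon g_k,\qquad g_z=-ah_z .$$
Put $\gamma=g_k(k,z)$. Then $\gamma\neq0$ and $a=o(\gamma)$, so that $g=o(\gamma^2)$ and $g_z=o(\gamma)$. Hence
$$\gamma^{-2}g(k+u\gamma,z)=o(1)+u+O(u^2),$$
uniformly for small $u$. By Rouch\'e's theorem this function has a zero $u=o(1)$. At the point $(k+u\gamma,z)$ of $Z_Q$ we have $g_k=\gamma+o(\gamma)$ and $g_z=o(\gamma)$. These are smooth points of $Z_Q$ tending to $p$, and their tangent spaces tend to $\{dk=0\}$. This contradicts the last condition on the pencil.
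\eop

\subsubsection{Proof of Proposition~\ref{key}}

\step{The choices}
For each component of $\Delta$, the vectors $v$ such that it is invariant under $\C v$ form a vector space. By assertion 1 of Proposition~\ref{bertini}, this space does not contain $\cA\cK$. Since $A$ is general, $(*)$ applies to $v=AK_1$ for general $K_1$.

Take a general pencil $K_t$, with $K_0$ in the given open set. Being adapted is a constructible condition. So the pencil is adapted to a general element of $\Lambda$, and also to a general element of $E$. Fix a general $R\in\Lambda$.

Choose a closed topological disc $\overline\Omega\subset\C$ with smooth boundary, which misses $\cB$ and whose interior $\Omega$ contains $\cC_R$. Let $\Omega_1\supset\overline\Omega$ be a simply connected open set which also misses $\cB$. Let $t_*\in\partial\Omega$ be general and put $K=K_{t_*}$. For large $\rho\geq1$, the compact set
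$$L=\{K_t\mid t\in\partial\Omega\}\cup\{K_1+uK_0\mid |u|\leq1/\rho\}$$
satisfies $L\times\{R\}\subset\cT$, and $\overline\Omega\subset\{|t|<\rho\}$. Choose an open ball $B\subset E$ around $R$ with $L\times\overline B\subset\cT$. We have
$$AK_t+\varepsilon Q=t\big(A(K_1+K_0/t)+(\varepsilon/t)Q\big).$$
So, by Section~\ref{normal}, for all small $\varepsilon>0$,
\begin{equation}\label{boundary}
AK_t+\varepsilon Q\text{ is smooth if }Q\in B\text{ and either }t\in\partial\Omega\text{ or }|t|\geq\rho .
\end{equation}

Next choose a general $R'\in B$. Finally choose $\varepsilon>0$, small with respect to all these data and outside a finite set. Write $\ell_Q$ for the line $t\mapsto AK_t+\varepsilon Q$. Then $\ell_R$ is general among the lines of $\Lambda$ parallel to $v$, and $\ell_{R'}$ is general among those of $E$. In particular $\ell_{R'}$ carries $\Pi$.

We identify the base points $t=t_*$ of the lines $\ell_Q$, $Q\in B$, through the convex set $AK+\varepsilon B\subset E^\circ$. Put $O=\{|t|\leq\rho\}\setminus\Omega$. The group $\Pi$ is generated by two kinds of loops in $\ell_{R'}\setminus\Delta$:
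\begin{itemize}
\item the meridians of the points of $\Delta$ in $O$, joined to $t_*$ inside $O$;
\item the loops contained in $\overline\Omega$.
\end{itemize}

\step{The loops of the first kind}
Consider first $\ell_R$. By (\ref{onG}), a member with a singular point on $G$ has its parameter within $O(\varepsilon)$ of $\cC_R$, hence in $\Omega$. The members with $t\in O$ are thus smooth along $G\supset W$. By assertion 4 of Proposition~\ref{bertini} and the generality of $\ell_R$, those which are singular are nodal, and $v$ does not vanish at the node. So the zeros of $\Theta|_{\ell_R}$ in $O$ are simple, and their meridians are loops of type $0$.

By (\ref{boundary}), the number of zeros of $\Theta|_{\ell_Q}$ in $O$, counted with multiplicity, is independent of $Q\in B$. These zeros are simple for $Q$ outside a proper analytic subset of $B$, which contains neither $R$ nor $R'$. Join $R'$ to $R$ by a path avoiding this subset. The zeros then move by an isotopy of $O$ fixing its boundary. This deforms each loop of the first kind into a loop of type $0$. So these loops belong to $\Gamma_0$.

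\step{The loops of the second kind}
Remove from $\overline\Omega$ small disjoint open discs, independent of $\varepsilon$, around the points of $\cC_{R'}\cap\Omega$. Call the remaining compact set $\Omega^-$. For $t\in\Omega^-$ we have $(K_t,R')\in\cT$, so $\ell_{R'}$ has no singular member over $\Omega^-$. By Lemma~\ref{one}, it has at most one in each removed disc. Every loop of the second kind can therefore be pushed into $\Omega^-$. Its class then lies in the image under $\iota$ of the fundamental group of
$$M=\{(t,Q)\in\Omega_1\times E\mid (K_t,Q)\in\cT\}.$$

Outside a finite subset of $\Omega_1$, the projection $M\to\Omega_1$ is a fibration with the section $t\mapsto(t,R)$. So $\pi_1(M)$ is generated by $\pi_1(\cT_K)=\Pi'$ and by loops in this section. The latter are sent into $\Gamma$, which proves the first assertion.

If the configuration is full, every fibre of $M\to\Omega_1$ is nonempty by Bertini's theorem. By Lemma~\ref{nori}, the group $\Pi'$ alone then generates $\pi_1(M)$. This proves the second assertion.
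\eop

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

\subsection{Proof of the theorems and their corollaries}

We deduce them from the following proposition, which is proved in Section~\ref{induction}.

\begin{prop}\label{main}
Consider a configuration, and let $J$ be the set of $j\in\{1,\dots,s\}$ such that $W_j$ is not contained in the base locus of $E$.
\begin{enumerate}
\item Loops of type $j$ exist for every $j\in J$. Together with $\Gamma$, they generate $\Pi$.
\item If the configuration is full, one can choose a loop $\sigma_j$ of type $j$ for each $j\in\{1,\dots,s\}$ so that $\Gamma_0$ and $\sigma_1,\dots,\sigma_s$ generate $\Pi$.
\end{enumerate}
\end{prop}

We use two facts of Lefschetz theory, for which see \cite{L}. A Lefschetz loop with vanishing cycle $\delta$ acts on $\HH_N(X_F,\ZZ)$ by $x\mapsto x\pm\langle x,\delta\rangle\delta$. The vanishing cycles are conjugate up to sign under $\pi_1(\cV^d)$, and generate the kernel $V$ of $\HH_N(X_F,\ZZ)\to\HH_N(Y,\ZZ)$.

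\step{Proof of Theorem~\ref{th1}}
If $J$ is empty, then $\Pi=\Gamma$ by assertion 1. If $j\in J$, a loop of type $j$ moves $[W_j]$, by Lemma~\ref{types} and the Picard--Lefschetz formula. Since $\Gamma$ fixes $[W_j]$, we have $\Gamma\neq\Pi$.
\eop

\step{Proof of Theorem~\ref{th2}}
Assertions 1, 2 and 3 follow from Proposition~\ref{main} and Lemma~\ref{types}, with suitable orientations of the $\delta_j$. Given fewer than $s$ Lefschetz loops, some rational combination $\sum a_j[W_j]$, with the $a_j$ not all zero, is orthogonal to their vanishing cycles. It is fixed by these loops and by $\Gamma$. But it is moved by $\sigma_j$ whenever $a_j\neq0$.
\eop

\step{Proof of Corollary~\ref{cor1}}
Let $T_0$ be generated by the vanishing cycles of the loops of type $0$. By Lemma~\ref{types}, these cycles lie in $T$ and are conjugate up to sign under $\Gamma$. The group $T_0+\sum\ZZ\delta_j$ is stable under the generators of Theorem~\ref{th2} and their inverses. It contains a vanishing cycle, since $\pi_1(\cV^d)\neq1$. So it equals $V$, and assertion 3 of Theorem~\ref{th2} gives $T=T_0$.

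An invariant subspace of $T\otimes k$ which is not contained in the radical pairs nontrivially with one of these vanishing cycles. By the Picard--Lefschetz formula it contains that cycle, and hence all of them. The same holds over every extension of $k$.
\eop

\step{Proof of Corollary~\ref{cor2}}
The discriminant is irreducible, so each $\sigma_j$ is conjugate to $\sigma$. In the first case $\rho(\sigma_j)$ is a power of $\rho(\sigma_j^2)$. In the second it is a polynomial in $\rho(\sigma_j^2)$, by Hermite interpolation. We conclude by assertions 1 and 2 of Theorem~\ref{th2}.
\eop

\subsection{Proof of Proposition~\ref{main}}\label{induction}

\subsubsection{The induction}

For $N\leq0$ this is Proposition~\ref{base}. Let $N\geq1$. Take $A$ general, and take $K$ as in Proposition~\ref{key}, inside the open set where assertion 3 of Proposition~\ref{bertini} holds. We also require that, for $j\in J$, no component of $W_j\cap X_K$ lie in the base locus of $E$. Apply the induction hypothesis to the configuration on $Y_K$.

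We have $\iota_K(\Gamma')\subset\Gamma$. By Lemma~\ref{preserve}, the morphism $\iota_K$ preserves types; in particular $\iota_K(\Gamma'_0)\subset\Gamma_0$. Proposition~\ref{key} now gives assertion 1.

In the full case, it shows that $\Pi$ is generated by $\Gamma_0$ and by one loop of type $j$ for each component of each $W_j\cap X_K$. If $N$ is odd, then $s=0$. If $N\geq4$, Bertini's theorem allows us to require that the $W_j\cap X_K$ be irreducible. This proves assertion 2, except when $N=2$.

\subsubsection{The case of surfaces}

Let the configuration be full, with $N=2$. We know that $\Pi$ is generated by $\Gamma_0$ and by loops $\iota_K(\sigma_w)$, one for each $w\in W\cap X_K$. If $W_j$ is a line, it contributes a single point $w$. For each other component $W_j$, it suffices to show that the $\iota_K(\sigma_w)$, $w\in W_j\cap X_K$, are conjugate under $\Gamma_0$.

\begin{lemma}\label{tangent}
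Suppose that $W_j$ is not a line. For general $K$ and every $w\in W_j\cap X_K$, the tangent line to $Y_K$ at $w$ contains no other point of $W\cap X_K$.
\end{lemma}

\pf Let ${\mathbb T}_w\subset\PP^r$ be the tangent plane to the surface $G$ at $w$. Suppose the lemma false. Then for some $i$, a general hyperplane contains a pair of distinct points $(w,w')\in W_j\times W_i$ with $w'\in{\mathbb T}_w$. Two distinct points impose two conditions on hyperplanes, so these pairs are dense in $W_j\times W_i$. Thus $W_i\subset{\mathbb T}_w$ for all $w\in W_j$.

It follows that ${\mathbb T}_w$ is constant along $W_j$. This is clear if $W_i$ is not a line. If $W_i$ is a line, every tangent line to $W_j$ meets it. The projection from $W_i$ is then constant on $W_j$, and so is the plane ${\mathbb T}_w$ spanned by $W_i$ and $w$.

The Gauss map of a smooth projective variety which is not a linear space is finite \cite[Chapter I, \S2]{Z}. So $G$ is a plane, and $(d-1)\deg Y=1$. Then $Y$ is a linear space and $W$ is cut out by linear forms. Hence $W_j$ is a line, a contradiction.
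\eop

Let $\cK^*\subset\cK$ be a dense Zariski open set of good forms for which Lemma~\ref{tangent} and assertion 3 of Proposition~\ref{bertini} hold. We take the form $K$ of Proposition~\ref{key} in $\cK^*$. Put $\cT^*=\cT\cap(\cK^*\times\Lambda)$.

Consider any $(K,R)\in\cT^*$ and $w\in W_j\cap X_K$. By Proposition~\ref{conj} and Lemma~\ref{preserve}, the images under $\iota_K$ of all loops of type $w$ lie in a single $\Gamma_0$-conjugacy class $\Sigma(K,R,w)\subset\Pi$.

A loop of type $w$ persists under small deformations of $(K,R,w)$. Indeed, being singular on $Y_K$ at $w$ is one nontrivial linear condition on $\Lambda$, which varies continuously, and the other conditions are open. So the classes $\Sigma(K,R,w)$ are preserved by transport along paths in $\cT^*$. In particular, if $g\in\pi_1(\cT^*)$ carries $w$ to $w'$, then $\iota(g)$ conjugates $\Sigma(K,R,w)$ to $\Sigma(K,R,w')$. It remains to find such a $g$ with $\iota(g)\in\Gamma_0$.

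The group $\pi_1(\cK^*)$ acts on $W_j\cap X_K$ through the full symmetric group \cite[p.~111]{ACGH}. So does $\pi_1(\cT^*)$, by Lemma~\ref{nori}. Take a general $R_1\in\Lambda$ and a general pencil $K_t$. Let $t_0$ be a value at which $K_t$ is simply tangent to $W_j$. Since $W_j$ is a component of the curve $Z_{R_1}$, the point of contact is a smooth point of $Z_{R_1}$.

A small circle $(K_t,R_1)$ around $t_0$, joined to the base point in $\cT^*$, gives an element $g_0$ acting as a transposition. By Lemma~\ref{one}, $\iota(g_0)$ is a loop of type $0$. The conjugates of $g_0$ realize all transpositions. Their images lie in $\Gamma_0$, because $\iota(\pi_1(\cT^*))\subset\Gamma$ normalizes $\Gamma_0$. This completes the proof of Proposition~\ref{main}.
\eop

\subsection{Two examples}\label{examples}

\subsubsection{The degree bound}

Let $Y=\PP^{N+1}$, $N\geq1$ and $d\geq3$. Let $W$ be the finite reduced scheme $x_0^d=\dots=x_{N+1}^d$. Its ideal is generated in degree $d$, and
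$$I^d_W=\Big\{\sum a_ix_i^d\ \Big|\ \sum a_i=0\Big\}.$$
The discriminant of forms of degree $d$ is irreducible, of degree $(N+2)(d-1)^{N+1}$. Its winding number identifies $\HH_1(\cV^d,\ZZ)$ with $\ZZ$. On diagonal forms it vanishes exactly where $\prod a_i=0$. By symmetry it is there a constant multiple of $(\prod a_i)^{(d-1)^{N+1}}$. So the image of $\HH_1(\cV^d(W),\ZZ)$ lies in $(d-1)^{N+1}\ZZ$, although $N>2n=0$. One cannot replace $\cI_W(d-1)$ by $\cI_W(d)$ in (\ref{hyp}).

\subsubsection{The image and the stabilizer}

\begin{prop}
Let $Y=\PP^3$, $d=4$, and let $W$ be a line. Then the image $\Gamma$ of $\pi_1(\cV^4(W))$ has infinite index in the stabilizer of $[W]$ in $\pi_1(\cV^4)$.
\end{prop}

\pf We use winding numbers of periods; compare \cite{S}. Let $\Pi_1\subset\pi_1(\cV^4)$ be the kernel of the action on $\HH^2(X_F,\ZZ)$, and let $\omega_F$ be the residue $2$-form defined by $F$. A real primitive class $\alpha$ gives a holomorphic function $p_\alpha=\langle\omega_F,\alpha\rangle$ on the covering of $\cV^4$ associated with $\Pi_1$. If $p_\alpha$ has no zero, its winding number is a homomorphism $\nu_\alpha:\Pi_1\to\ZZ$.

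If $\alpha^2>0$, then $p_\alpha$ has no zero, by the Hodge index theorem. These classes form a connected set, since the signature is $(2,19)$. So they all give the same homomorphism $\nu_+$. If $\delta$ is a vanishing cycle, then $p_\delta$ has no zero either: otherwise, by Riemann--Roch, $\pm\delta$ would be effective of degree $0$ on a smooth quartic.

Let $h$ be the hyperplane class and $\lambda=[W]-h/4$, so that $\lambda^2=-9/4$. The orbit of $\lambda$ spans the primitive cohomology. If $\langle\delta,\lambda\rangle$ were bounded over all vanishing cycles $\delta$, there would be only finitely many of them, and the monodromy group would be finite. This is impossible, since it is absolutely irreducible and preserves an indefinite form. Choose then a Lefschetz loop $\sigma$ whose vanishing cycle satisfies $m=\langle\delta,\lambda\rangle\geq3$.

The class $\alpha=\delta+\frac49m\lambda$ has square $-2+\frac49m^2>0$. Along any loop in $\cV^4(W)$ we have $p_\lambda=0$, so $p_\alpha=p_\delta$. Hence $\nu_\delta=\nu_+$ on $\Gamma\cap\Pi_1$.

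On the other hand $\sigma^2\in\Pi_1$. Over the double cover of a disc transverse to the discriminant, the family has a simultaneous resolution by K3 surfaces, and the periods extend holomorphically. At the centre $p_\delta$ vanishes, because $\pm\delta$ is the class of the exceptional curve. The period of a primitive class of positive square does not vanish there. Thus $\nu_\delta(\sigma^2)>0=\nu_+(\sigma^2)$. So $\sigma^2$ fixes $[W]$, and none of its nonzero powers lies in $\Gamma$.
\eop

\end{document}
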